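\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\prt}{\partial}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}

\begin{document}

\title{\bf Hyperbolicity and well-posedness of the Whitham systems for (2+1)-dimensional equations of Kadomtsev-Petviashvili type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Whitham modulation systems of equations of Kadomtsev-Petviashvili (KP) type are studied for general nonlinearity and dispersion, and for waves of any amplitude. Their characteristic speeds are proved to give the long-wave spectrum of the periodic waves in every oblique direction, and a necessary and sufficient condition for hyperbolicity is obtained. The condition is evaluated completely for the KP, two-dimensional Benjamin-Ono (2DBO) and defocusing modified KP (m2KP) equations. Every periodic 2DBO wave is modulationally unstable, for both signs of the transverse dispersion. So is every periodic m2KP wave, except for the zero-mean waves with the KP~I sign. Both Whitham systems are ill-posed on every open set of states. In contrast, the Whitham system of KP~II is proved to be locally well-posed in Sobolev spaces, on the plane and on the torus. Among nonlinear equations of KP type with power-law dispersion, only KP~II has a Whitham system that is hyperbolic at every wave.
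\end{abstract}

\section{Introduction and main results}

Whitham's averaging method \cite{Wh} replaces a slowly modulated wave train by a quasilinear system for its parameters. Since the work of Gurevich and Pitaevskii \cite{GP}, it has been the main tool for describing dispersive shock waves (DSWs). To serve as an evolution model, the system must be hyperbolic. This is known for the Korteweg-de Vries (KdV), Benjamin-Ono (BO) and defocusing modified KdV (mKdV) equations \cite{Wh,Lev,Mat,DN}.

In two space dimensions, Whitham systems for the KP and 2DBO equations were derived in \cite{ABW1,ABW2}; see also \cite{GKP}. Ablowitz, Biondini and Rumanov \cite{ABR} gave a unified formal derivation for equations of KP type and obtained the m2KP system. They tested stability against purely longitudinal and purely transverse modulations. An open set of m2KP waves passes both tests for each sign of the transverse dispersion. With the KP~II sign, so does every 2DBO wave.

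More is known about the KP equation itself. The study of oblique modulations of its cnoidal waves goes back to Infeld and Rowlands \cite{IR}, and for KP~II these waves are spectrally stable \cite{Sp,HLP}. Reductions of the KP-Whitham system were analyzed in \cite{BHM,BBHM}. In particular, \cite{BBHM} found that the $y$-independent reduction for KP~II has real speeds, two of which can coincide. For other equations of KP type, an index detecting instability to co-periodic perturbations was constructed in \cite{JZ2}, and small waves with general dispersion were treated in \cite{BKP}. The linearization about periodic BO waves was studied in \cite{SM}; we have not consulted that paper, and claim no priority over any long-wave calculation it may contain. In one dimension, the link between Whitham speeds and the spectrum is proved in \cite{JZ1,CMP}. We know of no general criterion for hyperbolicity in all directions, and of no well-posedness theorem for any of the full (2+1)-dimensional systems of \cite{ABR}.

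Here we provide both. We consider
\begin{equation}\label{pde}
\prt_x\big[\prt_tu+\prt_x\big(f(u)-\Lambda(-i\epsilon\prt_x)u\big)\big]+\alpha\prt_{yy}u=0,\qquad \alpha=\pm1,
\end{equation}
where $f=F'$ is smooth. The symbol $\Lambda$ is real, even, continuous and smooth away from $0$, with $\Lambda(0)=0$. For some $\beta>0$ and large $\xi$ it satisfies $|\Lambda(\xi)|\ge c\xi^\beta$ and $|\Lambda^{(j)}(\xi)|\le C_j\xi^{\beta-j}$. The examples of \cite{ABR}, with the Riemann variables that parametrize their periodic waves, are:
\begin{enumerate}
\item KP: $f=3u^2$, $\Lambda=\xi^2$, with $r_1<r_2<r_3$. The sign $\alpha=1$ gives KP~II.
\item 2DBO: $f=u^2/2$, $\Lambda=|\xi|$, with $r_1<r_2<r_3$.
\item m2KP: $f=-2u^3$, $\Lambda=\xi^2$, with $|r_1|<r_2<r_3$.
\end{enumerate}

A periodic wave is a solution $u=U((kx+ly-\Omega t)/\epsilon)$ with $k>0$ and $U(\theta)$ smooth, even, nonconstant and $2\pi$-periodic. With $q=l/k$, $\Omega=k(V+\alpha q^2)$ and $D=-i\prt_\theta$, it satisfies
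\begin{equation}\label{prof}
f(U)-\Lambda(kD)U-VU=C .
\end{equation}
A bar denotes the average over a period. The mean, variance, wave action and energy are
\[
Q=\overline U,\qquad W=\overline{U^2}-Q^2,\qquad A=\frac W{2k},\qquad H=\overline{F(U)-\tfrac12U\Lambda(kD)U}.
\]
Let $L=f'(U)-V-\Lambda(kD)$. We call the wave \emph{regular} if no periodic $w\neq0$ orthogonal to $1,U,U'$ has $Lw\in\operatorname{span}(1,U)$. Since $L$ is Fredholm of index zero, the implicit function theorem then parametrizes the nearby profiles smoothly by $(k,A,Q)$. All waves of the three examples are regular (Appendix~A).

The modulation equations of \cite{ABR}, including their constraint, are equivalent to
\begin{equation}\label{whit}
\begin{gathered}
\prt_tk+\prt_x\Omega=0,\qquad \prt_tl+\prt_y\Omega=0,\qquad \prt_yk=\prt_xl,\qquad \Omega=H_A+\alpha l^2/k,\\
\prt_tA+\prt_x(H_k-\alpha q^2A)+\prt_y(2\alpha qA)=0,\\
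\prt_tQ+\prt_xH_Q+\alpha\prt_yN=0,\qquad \prt_xN=\prt_yQ
\end{gathered}
\end{equation}
(section~\ref{s:cons}). Here $N=qQ+p$, with $p$ as in \cite{ABR}, and subscripts on $H$ are partial derivatives. In one dimension this Hamiltonian form is known \cite{Hayes,BMR}.

Linearize \eqref{whit} about a constant state, with perturbations proportional to $e^{i\kappa(x+\eta y-ct)}$ and marked by dots. The constraints give $\dot l=\eta\dot k$ and $\dot N=\eta\dot Q$. Setting $z=c-\alpha(2q\eta-q^2)$ and $s=\alpha(\eta-q)^2$, we find that $(\dot k,\dot A,\dot Q)$ lies in the kernel of
\begin{equation}\label{pencil}
\mathsf P(z,s)=\mathsf H+s\mathsf D-z\mathsf B,\qquad
\mathsf D=\diag(a,0,1),\qquad
\mathsf B=\begin{pmatrix}0&1&0\\1&0&0\\0&0&1\end{pmatrix},
\end{equation}
where $\mathsf H$ is the Hessian of $H(k,A,Q)$ and $a=2A/k$. The determinant $P=\det\mathsf P$ is a monic cubic in $z$. We call \eqref{whit} \emph{hyperbolic} at a wave if all roots of $P(\cdot,s)$ are real whenever $\alpha s\ge0$.

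Our first result justifies this dispersion relation. By scaling and the symmetry $u\mapsto u(x+qy-\alpha q^2t,\,y-2\alpha qt,\,t)$, it suffices to state it for $\epsilon=1$ and $q=0$.

\begin{theorem}\label{t:spec}
Fix a regular wave, a real $\eta$ and a disc in the $z$-plane. For small $\kappa\ne0$, consider the $z$ in the disc for which the linearization of \eqref{pde} has a solution
\[
e^{i\kappa(x+\eta y-zt)}\,w\big(k(x-Vt)\big),\qquad w\ne0\ \text{ of period }2\pi .
\]
They are the zeros of a holomorphic function that converges uniformly to $P(z,\alpha\eta^2)$ as $\kappa\to0$. Hence a wave at which \eqref{whit} is not hyperbolic is spectrally unstable, with growth rate of order $|\kappa|$, in an open set of directions.
\end{theorem}

To state the criterion, let $\hat z=z-H_{kA}$ and, when $H_{AA}\ne0$, define
\begin{equation}\label{S}
\mathsf S(z)=\begin{pmatrix}
a^{-1}(\hat z^2/H_{AA}-H_{kk})&-a^{-1/2}(H_{kQ}+\hat zH_{AQ}/H_{AA})\\
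-a^{-1/2}(H_{kQ}+\hat zH_{AQ}/H_{AA})&z-H_{QQ}+H_{AQ}^2/H_{AA}
\end{pmatrix}.
\end{equation}
For real $z$ and $s$, eliminating $\dot A$ shows that
\begin{equation}\label{schur}
\mathsf P(z,s)\ \text{ is congruent to }\ H_{AA}\oplus(sI-\mathsf S(z)).
\end{equation}
Let $\sigma_-(z)\le\sigma_+(z)$ be the eigenvalues of $\alpha\mathsf S(z)$. If $\alpha H_{AA}>0$, then $\sigma_+$ is convex and has a unique minimum point $z_*$ (section~\ref{s:crit}).

\begin{theorem}\label{t:crit}
At a regular wave with $(H_{AA},H_{AQ})\ne(0,0)$, the system \eqref{whit} is hyperbolic if and only if $\alpha H_{AA}>0$ and at least one of the following holds:
\begin{itemize}
\item[(i)] $\sigma_+(z_*)\le0$;
\item[(ii)] $\mathsf S(z_*)$ is a multiple of the identity, and $P(\cdot,0)$ has a real root on each side of $z_*$.
\end{itemize}
If $H_{AA}=H_{AQ}=0$, the system is hyperbolic.
\end{theorem}

The purely transverse test of \cite{ABR} detects only the sign of $\alpha H_{AA}$. The remaining condition changes the picture for the examples.

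\begin{theorem}\label{t:ex}\leavevmode
\begin{enumerate}
\item The KP-Whitham system is hyperbolic at no wave if $\alpha=-1$, and at every wave if $\alpha=1$. Moreover, near every wave and every $s\ge0$, the matrix $\mathsf B(\mathsf H+s\mathsf D)$ has a real eigenbasis depending smoothly on $(k,A,Q,s)$.
\item The 2DBO-Whitham system is hyperbolic at no wave, for either sign of $\alpha$.
\item The m2KP-Whitham system is hyperbolic at a wave if and only if $\alpha=-1$ and $r_1=0$.
\item Let $\Lambda=|\xi|^\beta$ with $\beta>0$, and let $f''\not\equiv0$. Then \eqref{whit} is hyperbolic at all sufficiently small waves of each wavenumber and mean if and only if $\beta=2$, $\alpha=1$ and $f$ is quadratic.
\end{enumerate}
\end{theorem}

In part 1 the new point is the smooth eigenbasis, which is the key to the initial value problem. Write $\bu=(k,l,A,Q)$, and let $\bu_\infty$ be a constant state with $k,A>0$. On $\mathbb T^2$ we normalize $N$ by $\int N\,dx=0$.

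\begin{theorem}\label{t:ivp}\leavevmode
\begin{itemize}
\item[(a)] Consider the KP~II Whitham system on $\mathbb R^2$ or $\mathbb T^2$, and an integer $n\ge4$. Let the data $(\bu-\bu_\infty,N)\in H^n\times H^{n-1}$ satisfy $\prt_yk=\prt_xl$ and $\prt_xN=\prt_yQ$, with $k$ and $A$ bounded below by positive constants. Then there is a unique solution on an interval $[0,T]$ that is bounded in $H^n\times H^{n-1}$ and has such lower bounds. The time $T>0$ depends only on $\bu_\infty$ and on the norm and lower bounds of the data. Two such solutions satisfy
\[
\|\bu(t)-\bu'(t)\|_{L^2}\le C\|\bu(0)-\bu'(0)\|_{L^2}.
\]
By interpolation, $\bu$ depends continuously on bounded data in $H^{n'}$ for every $n'<n$.
\item[(b)] Suppose that \eqref{whit} is not hyperbolic at a regular wave $\bu_\infty$ and that $H$ is analytic there, as it is in the three examples. Then there are smooth solutions on $\mathbb T^2\times[0,t_j]$, with $t_j\to0$, whose data tend to $(\bu_\infty,0)$ in $C^\infty$ while $\|\bu_j(t_j)\|_{H^1}\to\infty$.
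\end{itemize}
\end{theorem}

The paper is organized as follows. Sections~\ref{s:KP}--\ref{s:m2KP} prove parts 1--3 of Theorem~\ref{t:ex}. They use Theorem~\ref{t:crit} and the classical one-dimensional formulas collected in \cite{ABR}, which we restate where needed. Section~\ref{s:ivp} proves Theorem~\ref{t:ivp}. Section~\ref{s:gen} treats the general equation, proving Theorems~\ref{t:spec} and~\ref{t:crit} and part 4 of Theorem~\ref{t:ex}. Section~\ref{s:concl} contains concluding remarks.

\section{Characteristics of the KP-Whitham system}\label{s:KP}

Throughout, $\{h,i,j\}=\{1,2,3\}$, $\prt_j=\prt/\prt r_j$, and $e_1,e_2,e_3$ are the elementary symmetric functions. The complete elliptic integrals $K(m)$ and $E(m)$ satisfy $1-m<E/K<1$.

\subsection{The dispersion relation in Riemann variables}

Suppose that the Riemann invariants $r_j$ of the one-dimensional system are local coordinates, that its speeds $v_j$ are distinct, and that all $\prt_jk\ne0$. Put
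\[
n_j=k\,\prt_jQ/\prt_jk,\qquad g_j=(n_j-n_h)(n_j-n_i),\qquad d_j=W+n_hn_i .
\]

\begin{lemma}\label{l:char}
The $n_j$ are distinct, and
\begin{equation}\label{HAA}
H_{AA}=k^2\sum_j v_j/g_j,\qquad H_{AQ}=k\sum_j v_jn_j/g_j .
\end{equation}
(a) If $n_j$ and $v_j$ are both monotone in $j$ and $\alpha H_{AA}>0$, then $\sigma_+(z)>0$ for all real $z$.

\noindent(b) If $\mathsf P(z,s)$ has rank one, then
\begin{equation}\label{node}
(z-v_j)d_j=sW,\qquad j=1,2,3,
\end{equation}
and the following quantity vanishes:
\begin{equation}\label{Delta}
\Delta=\sum_jv_jn_jd_j/g_j=WH_{AQ}/k+e_3(n)H_{AA}/k^2 .
\end{equation}
Conversely, \eqref{node} with $s\ne0$ implies that $\mathsf P(z,s)$ has rank one.
\end{lemma}

\begin{proof}
The vectors $\mathbf e_j=(k/\prt_jk)\,\prt_j(k,A,Q)^T$ are eigenvectors of $\mathsf{BH}$ with distinct eigenvalues $v_j$, so they are $\mathsf B$-orthogonal. With $\tilde g_j=\mathbf e_j^T\mathsf B\mathbf e_j$ and $\mathsf B^{-1}=\mathsf B$, we have
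\[
\mathsf B=\sum_j\mathbf e_j\mathbf e_j^T/\tilde g_j,\qquad \mathsf{BHB}=\sum_jv_j\mathbf e_j\mathbf e_j^T/\tilde g_j .
\]
The corner entries of the first identity give $\sum1/\tilde g_j=\sum n_j/\tilde g_j=0$ and $\sum n_j^2/\tilde g_j=1$. These force the $n_j$ to be distinct and $\tilde g_j=g_j$. The second identity gives \eqref{HAA}. In the basis $\mathbf e_j$, the form $\mathsf P$ has entries
\[
p_{jj}=g_j(v_j-z)+s(W+n_j^2),\qquad p_{hi}=sd_j .
\]

(a) Here $g_1,g_3>0>g_2$. If $\sigma_+(z)\le0$, then $\alpha\mathsf P(z,0)\ge0$ by \eqref{schur}. So $\alpha(v_j-z)$ is nonnegative for $j=1,3$ and nonpositive for $j=2$, which is impossible.

(b) Direct expansion gives $p_{jj}p_{hi}-p_{hj}p_{ji}=sg_j[(v_j-z)d_j+sW]$. Rank one requires $s\ne0$, since the $v_j$ are distinct, and so it implies \eqref{node}. Multiplying \eqref{node} by $n_j/g_j$ and summing gives $\Delta=0$, because $n_jd_j=Wn_j+e_3(n)$. Conversely, \eqref{node} with $s\neq0$ makes all $d_j\ne0$, and the matrix is $sd_1d_2d_3\,\mathbf d\mathbf d^T$ with $\mathbf d=(1/d_1,1/d_2,1/d_3)^T$.
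\end{proof}

\subsection{The double characteristic}

For KdV, let $m=(r_2-r_1)/(r_3-r_1)$ and $\mu=r_3-(r_3-r_1)E/K$, so that $r_1<\mu<r_2$. The formulas of \cite[section 2 and Appendix B]{ABR} read
\begin{gather*}
V=2e_1(r),\qquad Q=e_1(r)-2\mu,\qquad 3\overline{U^2}=VQ+e_1(r)^2-4e_2(r),\\
\frac{\prt_jk}k=\frac{r_j-\mu}{2(r_j-r_h)(r_j-r_i)},\qquad \prt_jQ=2(r_j-\mu)\frac{\prt_jk}k,\qquad v_j=V+\frac{2k}{\prt_jk},
\end{gather*}
and $v_1<v_2<v_3$ by \cite{Lev}. Therefore
\begin{equation}\label{kdv}
n_j=2(r_j-\mu),\qquad n_1<0<n_2<n_3,\qquad v_j=V+2g_j/n_j,\qquad W=-e_2(n)/3 .
\end{equation}
By \eqref{HAA}, $H_{AA}=-6k^2W/e_3(n)>0$ and $H_{AQ}=6k$. Theorem~\ref{t:crit} settles the case $\alpha=-1$, so let $\alpha=1$.

Since $\sum d_j=0$ and $d_j-d_i=n_h(n_i-n_j)$, we have
\[
e_3(n)\,g_j/n_j=(d_j-d_h)(d_j-d_i)=3d_hd_i-2e_2(d).
\]
Thus $v_j=z_0+6d_hd_i/e_3(n)$, and \eqref{node} holds at
\[
z_0=V-\frac{4e_2(d)}{e_3(n)},\qquad s_0=-\frac{6d_1d_2d_3}{We_3(n)} .
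\]
The signs of the $n_j$ give $d_1>0$, $d_1>d_2$ and $d_2<d_3$. The inequality $0<v_2-v_1=6d_3(d_1-d_2)/e_3(n)$ gives $d_3<0$. Hence $s_0>0$ and $v_1<z_0<v_2$. By Lemma~\ref{l:char}(b), $\mathsf S(z_0)=s_0I$.

The off-diagonal entry of $\mathsf S$ is affine and nonconstant, so $\sigma_-<\sigma_+$ except at $z_0$. By Lemma~\ref{l:char}(a), $\sigma_-(v_j)=0$ for each $j$. From \eqref{S}, $\sigma_-\to\infty$ as $z\to+\infty$, and $\sigma_+\to\infty$ as $z\to\pm\infty$. The intermediate value theorem now locates all the roots.
\begin{itemize}
\item For every $s\ge0$, the equation $\sigma_-=s$ has a root in $[v_3,\infty)$.
\item For $0\le s<s_0$, it also has roots in $[v_1,z_0)$ and $(z_0,v_2]$.
\item For $s>s_0$, the equation $\sigma_+=s$ has roots $z_-<z_0<z_+$.
\end{itemize}
So the eigenvalues of $\mathsf B(\mathsf H+s\mathsf D)$ are real and simple for $s\ne s_0$. At $s=s_0$, one is simple and $z_0$ is double and semisimple.

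Near $s=s_0$, the two eigenvalues close to $z_0$ have a smooth invariant plane. Since $z_0$ and $s_0$ are smooth functions of the wave, the restriction to this plane is $z_0I+(s-s_0)\mathsf C$ with $\mathsf C$ smooth in $(k,A,Q,s)$. The eigenvalues of $\mathsf C$ at $s_0$ are the limits of $(z_\pm-z_0)/(s-s_0)$ as $s\downarrow s_0$. Because $\sigma_+$ is locally Lipschitz, these limits are nonzero, and they have opposite signs. So $\mathsf C$ has a smooth real eigenbasis, which proves part 1 of Theorem~\ref{t:ex}.

\section{Characteristics of the 2DBO-Whitham system}\label{s:BO}

For the BO waves \cite{Mat,ABR},
\[
k=r_3-r_2,\qquad V=r_2+r_3,\qquad Q=2(r_1+k),\qquad \overline{U^2}=4(r_3^2-r_2^2+r_1^2).
\]
Hence $A=4(r_2-r_1)$ and $V=Q-k+A/2$. Integrating $H_A=kV$ from $A=0$ gives
\[
H=\tfrac16Q^3+kAQ-k^2A+\tfrac14kA^2 .
\]
Since $H_{AA}=k/2>0$, hyperbolicity fails for $\alpha=-1$. For $\alpha=1$, put $Z=z-Q+2k$. Then
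\[
\mathsf S=\begin{pmatrix}k+(Z-A/2)^2/A&-Z\sqrt{2k/A}\\-Z\sqrt{2k/A}&Z\end{pmatrix}.
\]
Condition (i) of Theorem~\ref{t:crit} fails because $\sigma_+\ge k$. Condition (ii) fails because $\mathsf S$ is diagonal only at $Z=0$, where it equals $\diag(k+A/4,0)$. This proves part 2 of Theorem~\ref{t:ex}.

For example, $k=1$, $A=2$ and $s=1$ give $P=Z^3-5Z^2+3Z-1$, whose discriminant is $-140$.

\section{Characteristics of the m2KP-Whitham system}\label{s:m2KP}

Put $\rho_j=r_j^2$, $R=r_1r_2r_3$, $\Pi_j=(\rho_j-\rho_h)(\rho_j-\rho_i)$ and
\[
m=\frac{\rho_3-\rho_2}{\rho_3-\rho_1},\qquad \mu=\rho_1+(\rho_3-\rho_1)\frac EK,\qquad \delta_j=\rho_j-\mu .
\]
Then $\delta_1<\delta_2<0<\delta_3$. With $Q_2=\overline{U^2}=e_1(\rho)-2\mu$ and $V=-2e_1(\rho)$, the formulas of \cite[section 4 and Appendix C]{ABR} read
\begin{equation}\label{mk}
\prt_j(\ln k,\,Q,\,Q_2)=\frac{\delta_j}{\Pi_j}\,\big(r_j,\ r_jQ-r_hr_i,\ 2r_j\delta_j\big),\qquad v_j=V-\frac{4\Pi_j}{\delta_j}.
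\end{equation}
The $v_j$ are the KdV speeds for the invariants $-\rho_3<-\rho_2<-\rho_1$, so $v_3<v_2<v_1$.

\subsection{Waves with $r_1\neq0$}

Here $n_j=Q-R/\rho_j$ is monotone in $j$, and $g_j=\Pi_j/\rho_j$. Lemma~\ref{l:char}(a) excludes condition (i). We shall prove that $\Delta\ne0$. By Lemma~\ref{l:char}(b) and \eqref{Delta}, this excludes both condition (ii) and the case $H_{AA}=H_{AQ}=0$.

Let $\tau=-\sum1/\delta_j$. From \eqref{HAA}, \eqref{Delta} and \eqref{mk},
\begin{equation}\label{D1}
H_{AA}=-4k^2\sum_j\rho_j/\delta_j,\qquad \tfrac14\Delta=(\mu\tau-3)\big(e_3(n)+WQ\big)-R\tau W .
\end{equation}
The difficulty is that $Q$ contains an elliptic integral of the third kind. We control it through Miura's transformation \cite{Miura}. The profile $u(x)=U(kx)$ satisfies
\[
u_x^2=(u^2-e_1(\rho))^2+8Ru-4e_2(\rho).
\]
It follows that $\gamma=\frac12(e_1(\rho)-u^2-u_x)$ satisfies
\[
\gamma_x=2(u\gamma-R),\qquad \gamma_x^2=-4\prod_j(\gamma-\rho_j).
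\]
Since $R\ne0$, the periodic function $\gamma$ is nonconstant. So it equals $\rho_1+(\rho_3-\rho_1)\operatorname{dn}^2$, has range $[\rho_2,\rho_3]$, and has mean $\mu$. Averaging $\gamma_x/\gamma$ and $\gamma_{xx}$ gives
\[
Q=R/X\quad\text{with}\quad 1/X=\overline{1/\gamma},\qquad\qquad w:=\overline{(\gamma-\mu)^2}=-e_2(\delta)/3 .
\]
In particular $\tau=3w/e_3(\delta)$. By Jensen's inequality, $\xi=\mu-X$ is positive.

We now express $\Delta$ through $\xi$. We have
\begin{gather*}
e_1(\rho)=Q_2+2\mu,\qquad e_2(\rho)=\mu^2+2\mu Q_2-3w,\qquad R^2=\mu^2Q_2-3w\mu+e_3(\delta),\\
e_3(n)=Q^3-Q^2e_2(\rho)/R+Qe_1(\rho)-R .
\end{gather*}
Together with $W=Q_2-Q^2$, these yield
\[
e_3(n)+WQ=\frac R{X^2}\big(3w-2Q_2\xi-\xi^2\big),\qquad
W=\frac{Q_2(\xi^2-2\mu\xi)+3w\mu-e_3(\delta)}{X^2}.
\]
Substituting in \eqref{D1} and writing $Y=w/\xi$, we obtain
\begin{equation}\label{D2}
\Delta=-\frac{12Rw}{X^2Y^2}\,\Gamma(Y),\qquad \Gamma(Y)=2Y(Y-Q_2)+\frac{\tau w}3(\mu+Q_2)-w .
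\end{equation}

It remains to bound $Y$ from below. Let $b=-\delta_2$ and $\omega=w/b$. The Cauchy-Schwarz inequality with the weight $\gamma-\rho_2\ge0$ gives
\[
b^2\le\overline{(\gamma-\rho_2)\gamma}\ \cdot\ \overline{(\gamma-\rho_2)/\gamma}=(w+\mu b)\,\frac{b-\xi}{\mu-\xi}.
\]
This rearranges to $Y\ge Y_0:=\rho_2+\omega$.

Put $\lambda=\delta_1\delta_3/\delta_2>0$. The relation $3w=-e_2(\delta)$ becomes $3\omega=\lambda+\delta_1+\delta_3$. Hence
\[
Q_2=\rho_2+3\omega-\lambda,\qquad \mu=\rho_2+b,\qquad \frac{\tau w}3=\frac{\omega^2}\lambda,\qquad 2\lambda-3\omega-b=\frac{\Pi_2}{\delta_2}>0 .
\]
The last inequality implies $\lambda>\omega$. Substitution gives
\begin{align*}
\Gamma(Y_0)&=\frac{\lambda-\omega}\lambda\big[2\rho_2(\lambda-\omega)+\omega(2\lambda-3\omega-b)\big]>0,\\
\Gamma'(Y_0)&=2(\rho_2+\lambda-\omega)>0 .
\end{align*}
Since $\Gamma$ is convex, $\Gamma(Y)>0$. So $\Delta\ne0$, and the system is not hyperbolic for either sign of $\alpha$.

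\subsection{Waves with $r_1=0$}

These waves have $Q=0$. The symmetry $U(\theta)\mapsto-U(\theta+\pi)$ makes $H$ even in $Q$, so $H_{kQ}=H_{AQ}=0$ there. Thus
\[
P=(H_{QQ}+s-z)\big[H_{AA}(H_{kk}+as)-\hat z^2\big].
\]
The roots at $s=0$ are the real numbers $v_j$, so $H_{AA}H_{kk}\ge0$. Letting $r_1\to0$ in \eqref{D1} gives
\[
H_{AA}=-4k^2\,\frac{(2-m)E/K-2(1-m)}{(1-E/K)(E/K-1+m)} .
\]
This is negative, because $(2-m)E-2(1-m)K$ vanishes at $m=0$ and has derivative $\frac32(K-E)>0$. So the roots are real for all $s\le0$, but not for large $s>0$. This completes part 3 of Theorem~\ref{t:ex}.

\section{The initial value problem for the Whitham systems}\label{s:ivp}

Let $\zeta=(\kappa,\ell)$ be the Fourier variable. Eliminating $N$ turns \eqref{whit} into
\begin{equation}\label{evo}
\prt_t\bu+\prt_x\mathbf F_1(\bu)+\prt_y\mathbf F_2(\bu)+i\mathcal J\bu=0,\qquad \prt_yk=\prt_xl .
\end{equation}
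Here $\mathcal J$ acts only on the last component, as the multiplier $\alpha\ell^2/\kappa$. On $\mathbb T^2$ it is set to zero at $\kappa=0$; the modes of $Q$ with $\kappa=0\ne\ell$ vanish initially and remain zero.

For part (a) of Theorem~\ref{t:ivp} we use the classical method of symbolic symmetrizers \cite{Met2}. The symbol of $\mathcal J$ is unbounded on the unit circle, so the symmetrizer must have a special form near $\kappa=0$.

\subsection{A symmetrizer for KP~II}

Let $\alpha=1$ and $\kappa^2+\ell^2=1$. Perturbations satisfying the constraint have $(\dot k,\dot l)=(\kappa,\ell)\varphi$. In the variables $(\varphi,\dot A,\dot Q)$, with $\tilde\ell=\ell-q\kappa$, the symbol of \eqref{evo} is
\[
\mathsf A=(2q\ell-q^2\kappa)I+\begin{pmatrix}
\kappa H_{kA}&H_{AA}&H_{AQ}\\
\kappa^2H_{kk}+a\tilde\ell^2&\kappa H_{kA}&\kappa H_{kQ}\\
\kappa^2H_{kQ}&\kappa H_{AQ}&\kappa H_{QQ}+\tilde\ell^2/\kappa
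\end{pmatrix}=\mathsf A_0+\frac{\ell^2}\kappa\mathsf E,
\]
where $\mathsf E=\diag(0,0,1)$ and $\mathsf A_0$ is smooth. Let $\mathsf R=\diag(1,1,\kappa)$.

\begin{lemma}\label{l:sym}
There is a real symmetric matrix $\Sigma'(\bu,\zeta)$, smooth for $k,A>0$ and $|\zeta|=1$, such that $\Sigma=\mathsf R\Sigma'\mathsf R+\mathsf E$ is positive definite and $\Sigma\mathsf A$ is symmetric for $\kappa\ne0$.
\end{lemma}

\begin{proof}
The conditions are preserved by convex combinations, so by a partition of unity it suffices to work locally. We take $\Sigma=\sum\lambda_j^T\lambda_j$, where the rows $\lambda_j$ form a smooth real basis of left eigenvectors of $\mathsf A$.

For $\kappa\ne0$, the matrix $\diag(\kappa,1,1)$ conjugates $\mathsf A-(2q\ell-q^2\kappa)I$ to $\kappa\mathsf B(\mathsf H+s\mathsf D)$, with $s=\tilde\ell^2/\kappa^2$. So the basis exists by part 1 of Theorem~\ref{t:ex}. Since $\mathsf R$ is invertible, this defines $\Sigma'$.

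Near $\kappa=0$, the matrix $\kappa\mathsf A$ is smooth, and it equals $\mathsf E$ at $\kappa=0$. Its simple eigenvalue near $1$ has a smooth left eigenvector $\lambda_3=(O(\kappa),O(\kappa),1)$. The complementary spectral projector is $\mathsf Z=I-\mathsf E+O(\kappa)$. Hence
\[
\mathsf{ZAZ}=\mathsf Z\mathsf A_0\mathsf Z+\ell^2(\mathsf{ZE})(\mathsf{EZ})/\kappa
\]
is smooth. At $\kappa=0$ it reduces to the upper $2\times2$ block of $\mathsf A_0$, whose eigenvalues $2q\ell\pm\sqrt{aH_{AA}}$ are real and distinct. This gives smooth $\lambda_1,\lambda_2$ with third entries $O(\kappa)$. Therefore $\Sigma_{13}$ and $\Sigma_{23}$ are divisible by $\kappa$, and $\Sigma_{33}-1$ is divisible by $\kappa^2$, as required.
\end{proof}

\subsection{Energy estimate and existence}

Suppose that $\bu-\bu_\infty$ is bounded in $H^3$ and that $\bu$ takes values in a compact subset of $\{k,A>0\}$. Expand a smooth symbol on the unit circle as $\mathsf M=\sum_j\mathsf M_j(\bu)e^{ij\arg\zeta}$. Define $\Op(\mathsf M)$ by reading each exponential as a Fourier multiplier.

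If a multiplier $b$ satisfies $|b|+|\zeta||\nabla b|\le1$, then
\[
(1+|\zeta|)\,|b(\zeta)-b(\zeta')|\le C(1+|\zeta-\zeta'|).
\]
By Young's inequality, the commutator of $b$ with an $H^3$ function maps $L^2\to H^1$ and $H^{-1}\to L^2$. The $\mathsf M_j$ decay rapidly, so $\Op$ respects products and adjoints up to operators that gain one derivative in this way. On $\mathbb T^2$ the zero mode contributes only such an operator.

Let $J$ be the identity or the multiplier $\chi(\delta|\zeta|)$, where $\chi$ is a smooth cutoff equal to $1$ near $0$. All bounds below are uniform in $\delta$. Let $\bw=(w_k,w_l,w_A,w_Q)$ satisfy $\prt_yw_k=\prt_xw_l$ and
\begin{equation}\label{lin}
\prt_t\bw+J\big[\prt_x(\mathbf F_1'(\bu)\bw)+\prt_y(\mathbf F_2'(\bu)\bw)+i\mathcal J\bw\big]=\mathbf g .
\end{equation}
Put $\tilde\bw=(\varphi,w_A,w_Q)$, with $\hat\varphi=(\kappa\hat w_k+\ell\hat w_l)/|\zeta|$. Unmarked norms are in $L^2$. Then
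\[
\prt_t\tilde\bw=-iJ\big[\Op(\mathsf A_0)|\nabla|+\mathcal J\big]\tilde\bw+O_{L^2}(\|\bw\|+\|\mathbf g\|).
\]
Define
\[
\mathcal E=\operatorname{Re}\big\langle\Op(\Sigma')\Op(\mathsf R)\tilde\bw,\Op(\mathsf R)\tilde\bw\big\rangle+\|w_Q\|^2+C_0\|\bw\|_{H^{-1}}^2 .
\]
The first two terms equal $\|\Op(\Sigma^{1/2})\tilde\bw\|^2$ up to $O(\|\bw\|\|\bw\|_{H^{-1}})$, and $\Op(\Sigma^{-1/2})$ is an approximate inverse of $\Op(\Sigma^{1/2})$. So $\mathcal E$ is equivalent to $\|\bw\|^2$ when $C_0$ is large.

In $d\mathcal E/dt$, the self-adjoint multiplier $J\mathcal J$ drops out of the last two terms. In the first term, $\mathcal J$ occurs only through $\Op(\mathsf R)\mathcal J=\Op(\ell^2\mathsf E)|\nabla|$, which is not singular. If $\prt_t\bu$ is bounded, it follows that
\[
\frac{d\mathcal E}{dt}=2\operatorname{Re}\big\langle-iJ\Op(\mathsf G)|\nabla|\tilde\bw,\tilde\bw\big\rangle+O(\|\bw\|^2+\|\mathbf g\|^2),
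\]
where
\[
\mathsf G=\Sigma\mathsf A_0+\ell^2\mathsf R\Sigma'\mathsf E=\Sigma\mathsf A-\ell^2\mathsf E/\kappa .
\]
The first expression shows that $\mathsf G$ is smooth, and the second that it is symmetric. So $J\Op(\mathsf G)|\nabla|$ differs from its adjoint by a bounded operator, and
\begin{equation}\label{energy}
d\mathcal E/dt\le C(\mathcal E+\|\mathbf g\|^2).
\end{equation}

To construct a solution, apply $J=\chi(\delta|\zeta|)$ to all spatial terms of \eqref{evo}. Duhamel's formula for the unitary group $e^{-itJ\mathcal J}$ and Picard iteration give a solution $\bu^\delta$ in $\bu_\infty+H^n$, which preserves the constraint. The function $N$, defined by $\hat N=\ell\hat Q/\kappa$, obeys the Duhamel formula for $Q$ with $\prt_xH_Q$ replaced by $\prt_yH_Q$.

Thus, as long as $\|\bu^\delta-\bu_\infty\|_{H^n}\le M$ and $k,A$ keep half their lower bounds, $N$ is bounded in $H^{n-1}$. Consequently $\prt_t\bu^\delta$ is bounded in $H^{n-2}\subset L^\infty$. By interpolation, $\bu^\delta$ stays close to its initial value in $H^3$ for a time depending on $M$. During that time the constants in the equivalence of $\mathcal E$ and $\|\bw\|^2$ depend only on the data.

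Each derivative of $\bu^\delta-\bu_\infty$ of order at most $n$ satisfies \eqref{lin} with $\|\mathbf g\|\le C(M)$, by Moser's inequalities. Choosing first $M$ large and then $T$ small, we see that \eqref{energy} closes these bounds on $[0,T]$, uniformly in $\delta$.

The difference $\bw=\bu^\delta-\bu^{\delta'}$ satisfies \eqref{lin} with $\|\mathbf g\|\le C(\|\bw\|+\delta+\delta')$, since both functions are uniformly Lipschitz and their spatial terms are bounded in $H^1$. So $\bu^\delta$ converges in $C([0,T];L^2)$ as $\delta\to0$. The limit inherits the bounds and solves \eqref{whit}. The same estimate with $J=I$ gives uniqueness and the Lipschitz bound. This proves Theorem~\ref{t:ivp}(a).

\subsection{Ill-posedness}

The mechanism in part (b) is the usual one for complex characteristics (cf.\ \cite{Met1}); we give a direct proof. Choose a rational $\eta$ for which there is a speed $c$ with $\Gamma_0=\operatorname{Im}c>0$. Seek solutions depending on $X=x+\eta y$ and $t$, with $l-l_\infty=\eta(k-k_\infty)$ and $N=\eta(Q-Q_\infty)$. The deviation $\bw$ of $(k,A,Q)$ from the constant state then solves
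\[
\prt_t\bw+\mathsf M\prt_X\bw+\prt_X\mathbf G(\bw)=0,
\]
where $\mathbf G=O(|\bw|^2)$ is analytic. The eigenvalues of $\mathsf M$ are $c$, $\bar c$ and a real number, so $|e^{-ijt\mathsf M}|\le Ce^{\Gamma_0|j|t}$ for $t\ge0$.

For a large integer $T$, use the algebra norm
\[
\|\bw\|_T=\sum_{j\in\mathbb Z}\ \sup_{0\le t\le T}e^{(\Gamma_0+1/T)(T-t)|j|}\,|\hat\bw_j(t)| .
\]
The Duhamel operator composed with $\prt_X$ has norm at most $CT$, since $\int_0^t|j|e^{-(t-t')|j|/T}dt'\le T$. If $\mathsf M\mathbf e=c\mathbf e$ with $\mathbf e\ne0$, the linear solution
\[
\bw^0=T^{-2}e^{-\Gamma_0T}\operatorname{Re}\big(\mathbf e\,e^{i(X-ct)}\big)
\]
has norm $O(T^{-2})$. The contraction principle gives a real solution with $\|\bw-\bw^0\|_T=O(T^{-3})$ and the same initial value. It is smooth for $t<T$, and $|\hat\bw_1(T-1)|\ge c_1T^{-2}$ with $c_1>0$.

Let $\nu$ be $T^3$ times the denominator of $\eta$. Then $\bw(\nu X,\nu t)$ is a solution on $\mathbb T^2$. Its data are $O(T^{3r}e^{-\Gamma_0T})$ in $C^r$. At the time $(T-1)/\nu$, which tends to zero, its $H^1$ norm is at least a constant times $T$. This proves Theorem~\ref{t:ivp}(b).

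\section{Unified analysis of Whitham systems of KP type}\label{s:gen}

In this section $\Lambda$, $\Lambda'$ and $\Lambda''$ are evaluated at $kD$ unless an argument is shown. The operators $\Lambda'$, $\Lambda''$ and $D^{-1}$ are set to zero on constants.

\subsection{Conservation form}\label{s:cons}

Differentiating $H$, and using \eqref{prof} and $\overline{U^2}=2kA+Q^2$, we find
\begin{equation}\label{grad}
H_A=kV,\qquad H_Q=VQ+C=\overline{f(U)},\qquad H_k=VA-\tfrac12\overline{UD\Lambda'U}.
\end{equation}
The system of \cite{ABR} consists of conservation of waves, the two constraints, and the averages of the first-order equation against $1$ and $U$. By \eqref{grad}, all but the last of these appear in \eqref{whit}. The last is the averaged law for $u^2/2$,
\begin{equation}\label{mom}
\prt_t(kA+\tfrac12Q^2)+\prt_x\mathcal F+\alpha\big[\prt_y(2lA+QN)-\prt_x(kAq^2+\tfrac12N^2)\big]=0,
\end{equation}
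where
\[
\mathcal F=\overline{Uf(U)-F(U)-\tfrac12U(\Lambda+kD\Lambda')U}=kH_k+AH_A+QH_Q-H .
\]
Subtract from \eqref{mom} the equation for $Q$ multiplied by $Q$, and the equation for $k$ multiplied by $A$. After using the constraints and dividing by $k$, we obtain the equation for $A$ in \eqref{whit}. These steps are reversible.

\subsection{The long-wave spectrum}

We prove Theorem~\ref{t:spec}. Put $\xi=\kappa/k$, $\tilde z=z-V$ and $s=\alpha\eta^2$. The linearized equation is $\mathcal Tw=0$, where
\[
\mathcal T=f'(U)-V-\Lambda(k(D+\xi))-\frac{\tilde z\xi}{D+\xi}+\frac{s\xi^2}{(D+\xi)^2}.
\]
Let $\Pi_0$ be the projection on constants. As operators $H^\beta\to L^2$, uniformly for bounded $z$,
\begin{gather*}
\mathcal T=L+\big(s-\tilde z-\Lambda(\kappa)\big)\Pi_0+\xi\mathcal T_1+\xi^2\mathcal T_2+O(\xi^3),\\
\mathcal T_1=-k\Lambda'-\tilde zD^{-1},\qquad \mathcal T_2=-\tfrac12k^2\Lambda''+(\tilde z+s)D^{-2}.
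\end{gather*}

For $\mathbf p=(\dot k,\dot A,\dot Q)\in\mathbb C^3$, let a dot denote the derivative along $\mathbf p$ in the family of waves. Write $\mathsf P(z,s)\mathbf p=(E_k,E_A,E_Q)$ and
\[
\Phi\mathbf p=\frac{\dot k}{k\xi}DU+\dot U .
\]
From \eqref{prof}, $LDU=0$ and $L\dot U=\dot VU+\dot C+\dot kD\Lambda'U$. Together with \eqref{grad}, this gives
\begin{equation}\label{TPhi}
\mathcal T\Phi\mathbf p=\frac{E_A}k(U-Q)+E_Q-\Lambda(\kappa)\dot Q+\xi\psi+O(\xi^2|\mathbf p|),\qquad \psi=\frac{\dot k}k\mathcal T_2DU+\mathcal T_1\dot U .
\end{equation}
Using $\overline{(U-Q)\dot U}=k\dot A+A\dot k$ and differentiating the formula for $H_k$, we also find
\begin{align*}
\langle DU,\psi\rangle&=-\tfrac12k\dot k\,\overline{UD^2\Lambda''U}+2A(\tilde z+s)\dot k-k\,\overline{\dot UD\Lambda'U}-\tilde z(k\dot A+A\dot k)\\
&=kE_k-AE_A .
\end{align*}

Let $\mathcal X=\{1,U,U'\}^\perp$. The pairings of $\Phi\mathbf p$ with $1$, $U-Q$ and $DU$ determine $\mathbf p$. So every $w$ is uniquely of the form $\Phi\mathbf p+w^\perp$ with $w^\perp\in\mathcal X$.

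By regularity, the compression of $L$ to $\mathcal X$ is invertible, and so is that of $\mathcal T$ for small $\xi$. By \eqref{TPhi}, the $\mathcal X$-component of $\mathcal Tw=0$ therefore determines $w^\perp=O(|\xi||\mathbf p|)$, linearly in $\mathbf p$ and holomorphically in $z$. Since $LDU=0$, we have $\langle DU,\mathcal Tw^\perp\rangle=O(\xi^2|\mathbf p|)$.

The three remaining equations come from pairing $\mathcal Tw$ with $1$, $U-Q$ and $DU/\xi$. They are
\[
E_Q=o(1)\mathbf p,\qquad 2AE_A=o(1)\mathbf p,\qquad kE_k-AE_A=o(1)\mathbf p .
\]
This is a system $(\mathsf P(z,s)+o(1))\mathbf p=0$, whose determinant is the required function. Non-real roots of $P$ come in conjugate pairs and persist under small changes of $\eta$. Hurwitz's theorem now gives the instability. \qed

\subsection{The hyperbolicity criterion}\label{s:crit}

We prove Theorem~\ref{t:crit}. Expanding the determinant gives
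\begin{equation}\label{P}
\begin{split}
P={}&(H_{QQ}+s-z)\big[H_{AA}(H_{kk}+as)-\hat z^2\big]\\
&-H_{AQ}^2(H_{kk}+as)-2\hat zH_{AQ}H_{kQ}-H_{AA}H_{kQ}^2 .
\end{split}
\end{equation}
If $H_{AA}=H_{AQ}=0$, the roots are plainly real. Next let $\alpha s\to\infty$. If $H_{AA}=0\ne H_{AQ}$, then $P/s\to-\hat z^2-aH_{AQ}^2$. If $\alpha H_{AA}<0$ and $\hat z=|s|^{1/2}Z$, then $P/(s|s|)\to\alpha aH_{AA}-Z^2$. In both cases Hurwitz's theorem gives non-real roots.

Now assume $c=\alpha/(aH_{AA})>0$. Then $\alpha\mathsf S(z)$ is an affine function plus $cz^2\diag(1,0)$. So $\sigma_+$ is a maximum of convex functions, and it tends to infinity with $|z|$. It is constant on no interval, because $P$ is monic in $z$. Hence it has a unique minimum point $z_*$; put $\sigma_*=\sigma_+(z_*)$.

By \eqref{schur}, the real roots of $P$ are the solutions of $\sigma_\pm(z)=\alpha s$. For $\alpha s>\sigma_*$ there are two distinct ones, so all three roots are real. By continuity this also holds at $\alpha s=\sigma_*$. Thus (i) is sufficient, and we may assume $\sigma_*>0$.

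If (ii) holds, then $\sigma_-(z_*)=\sigma_*$, and $\sigma_-$ vanishes on each side of $z_*$. So $\sigma_-$ takes every value in $[0,\sigma_*)$ at least twice, and the system is hyperbolic.

Conversely, assume hyperbolicity, and let $\alpha s=\sigma_*-\nu$ with $0<\nu\le\sigma_*$. Some root tends to $z_*$ as $\nu\to0$. It is real, so it solves $\sigma_-=\alpha s$. Hence $\sigma_-(z_*)=\sigma_*$, and
\[
\alpha\mathsf S(z_*+t)=\sigma_*I+t\mathsf S_1+ct^2\diag(1,0),\qquad (\mathsf S_1)_{22}=\alpha .
\]
Since $z_*$ is a minimum point, $\mathsf S_1$ is not definite, so $\det\mathsf S_1\le0$. With $z=z_*+\nu/Z$, the equation $P=0$ becomes
\[
Z^3+(\operatorname{tr}\mathsf S_1)Z^2+(\det\mathsf S_1+c\nu)Z+\alpha c\nu=0 .
\]
If $\det\mathsf S_1=0$, then $\alpha\operatorname{tr}\mathsf S_1\ge1$. Newton's inequality for a cubic with real roots would then give $(c\nu)^2\ge3c\nu$, which fails for small $\nu$. So $\det\mathsf S_1<0$, and for small $\nu$ there are roots on both sides of $z_*$. No root equals $z_*$ while $\nu>0$, so the same is true at $\nu=\sigma_*$, that is, at $s=0$. This is (ii). \qed

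\subsection{Power-law dispersion}

We prove part 4 of Theorem~\ref{t:ex}. Sufficiency follows from part 1 by a change of variables. For necessity we use the weakly nonlinear limit, in which $P$ reduces to a dispersion relation of the familiar Davey-Stewartson form \cite{Hayes,DS}.

For each $k$ and $Q$, bifurcation from a simple eigenvalue gives a smooth family
\begin{gather*}
U=Q+b\cos\theta+\frac{b^2f''\cos2\theta}{4(2^\beta-1)k^\beta}+O(b^3),\qquad V=f'-k^\beta+\frac{h_0b^2}{4k^2}+O(b^4),\\
h_0=\frac{k^2}2\Big[f'''+\frac{(f'')^2}{(2^\beta-1)k^\beta}\Big],
\end{gather*}
with the derivatives of $f$ taken at $Q$. These waves are regular for small $b\ne0$, since $1-|D|^\beta$ is invertible on the modes $|n|\ge2$. Both $H$ and $A=b^2/(4k)+O(b^4)$ are smooth and even in $b$. So $H$ is smooth up to $A=0$, and
\[
H=F(Q)+Ak(f'-k^\beta)+\tfrac12h_0A^2+O(A^3).
\]
Put $s_1=\beta(\beta+1)k^\beta/2$, $s_2=(\beta+1)k^\beta$ and $\hat z=A^{1/2}Z$. As $A\to0$, Eq.~\eqref{P} gives
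\[
\frac PA\to(s+s_2)\big(G(s)-Z^2\big),\qquad G(s)=\frac2k(s-s_1)\Big(h_0-\frac{k^2(f'')^2}{s+s_2}\Big).
\]
Hyperbolicity therefore requires $G(s)\ge0$ whenever $\alpha s\ge0$ and $s\ne-s_2$.

Take $Q$ with $f''(Q)\ne0$. Then $G$ changes sign at $-s_2$, so $\alpha=1$. It also changes sign at $s_1$ unless $h_0(s_1+s_2)=k^2(f'')^2$, that is,
\[
f'''+\frac{(f'')^2}{k^\beta}\Big[\frac1{2^\beta-1}-\frac4{(\beta+1)(\beta+2)}\Big]=0 .
\]
This must hold for every $k$. Hence $f'''=0$ wherever $f''\ne0$, so $f$ is quadratic. Also, $\beta$ is a zero of
\[
\phi(\beta)=4(2^\beta-1)-(\beta+1)(\beta+2).
\]
We have $\phi(0)<0$ and $\phi'(0)=4\ln2-3<0$, and $\phi'$ is convex. So $\phi$ has only one positive zero, namely $\beta=2$. \qed

\section{Conclusions}\label{s:concl}

We have determined exactly when a Whitham system of KP type is hyperbolic, and proved that its complex speeds are true instabilities of the original equation. In the examples, hyperbolicity requires two characteristic speeds to cross exactly as the direction of modulation varies. This happens at every wave of KP~II, and the crossing is regular enough for the initial value problem to be well-posed.

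For 2DBO it never happens. For m2KP, the transversely stable regions found in \cite{ABR} disappear entirely when $\alpha=1$, and shrink to the surface $r_1=0$ when $\alpha=-1$. In particular, the range $r_1^2/r_3^2>1/2$ with $\alpha=1$, which \cite{ABR} left as a candidate for stable DSWs, consists of unstable wave trains.

We have not proved that solutions of KP~II follow those of Theorem~\ref{t:ivp}(a) as $\epsilon\to0$. Nor have we considered perturbations whose wavelength is comparable to that of the wave, so hyperbolicity here does not assert full spectral stability. It would also be of interest to extend Theorem~\ref{t:ivp}(a) to the harmonic and soliton edges of a DSW, where $A$ or $k$ vanishes.

\appendix
\section{Regularity of the periodic waves}

\paragraph{KP and m2KP.}
We first show that $(r_1,r_2,r_3)\mapsto(k,Q,W)$ has nonzero Jacobian. For KdV, differentiating \eqref{kdv} gives
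\[
\prt_j(\ln k,Q,W)=\frac{n_j}{g_j}\Big(1,\ n_j,\ 2n_j^2-2e_1(n)n_j+\tfrac23e_2(n)\Big).
\]
The determinant is a nonzero multiple of the Vandermonde determinant of the $n_j$. For mKdV, column operations in \eqref{mk} give a nonzero multiple of $\det(r_j,\,r_hr_i,\,r_j^3)$. Up to sign, this is the Vandermonde determinant of the $\rho_j$, also when $r_1=0$.

Let $u(x)=U(kx)$. The functions $w$ on the line with $w_{xx}+(f'(u)-V)w\in\operatorname{span}(1,u)$ form a four-dimensional space. It contains $u_x$ and $\prt_ju=\prt_jU+x\,\prt_jk\,U'$. If $c_0u_x+\sum c_j\prt_ju$ is periodic and orthogonal to $1,U,U'$, then $\sum c_j\prt_j(k,Q,W)=0$. So $c_1=c_2=c_3=0$, and then $c_0=0$. This shows both that the four functions form a basis and that the wave is regular.

For KdV, $W/k^4$ depends only on $m$. Its derivative does not vanish, by the Jacobian above, and it tends to $0$ and $\infty$ as $m\to0$ and $m\to1$. So the cnoidal waves correspond bijectively to the states with $k,A>0$.

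\paragraph{2DBO.}
Let $\varrho=\sqrt{(r_2-r_1)/(r_3-r_1)}$ and $c=(1+\varrho^2)/(1-\varrho^2)$. The wave is $U=2r_1+2k\mathcal P$, where
\[
\mathcal P=\sum_n\varrho^{|n|}e^{in\theta},\qquad \frac1{\mathcal P}=c-\frac{2\varrho\cos\theta}{1-\varrho^2},\qquad L=k(2\mathcal P-c-|D|).
\]
Suppose $Lw\in\operatorname{span}(1,U)$, and put $y_n=(c+|n|)\hat w_n$. Dividing by $\mathcal P$ gives
\[
\frac\varrho{1-\varrho^2}(y_{n-1}+y_{n+1})=\Big(c-\frac2{c+|n|}\Big)y_n,\qquad |n|\ge2 .
\]
The Wronskian of two solutions is constant, so on each half-line the decaying solutions are proportional. Since $w=U'$ provides one, $\hat w_n=c_\pm|n|\varrho^{|n|}$ for $\pm n\ge1$. Orthogonality to $1$, $U$ and $U'$ gives $\hat w_0=0$, $c_++c_-=0$ and $c_+-c_-=0$. Hence $w=0$.

\end{document}
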